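\documentclass[10pt]{article}

\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{amsmath}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{note}{Note}

\newcommand{\bN}{\mathbb{N}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\sa}{\mathsf{a}}
\newcommand{\sd}{\mathsf{d}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\des}{\operatorname{des}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Alternating Runs and a Lorentzian Property\\ of Standard Tableaux}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
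The standard Young tableaux of a skew shape are counted by the lengths of the alternately increasing and decreasing runs in their descent patterns.
For each fixed number of runs, the normalized generating polynomial is shown to be Lorentzian.
This carries the log-concavity of Kostka numbers over from the monomial to the fundamental expansion of a skew Schur function. The corresponding statement for descent compositions is false.
The theorem is proved for several independent segments at once, and in that form it settles the conjecture of Hiep and Nguyen-Dang that normalized supersymmetric Schur polynomials are Lorentzian.
It is also deduced that the descent polynomial of a self-conjugate skew shape is unimodal.
\end{abstract}

\section{Introduction}

In this paper we prove that the numbers of standard tableaux of a skew shape with prescribed descent sets are the coefficients of Lorentzian polynomials, once descent sets are written in suitable coordinates.
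One consequence is that these numbers are log-concave when one run of the descent pattern is lengthened at the expense of another.
A second is a proof of the conjecture of Hiep and Nguyen-Dang \cite{HN} on supersymmetric Schur polynomials, which we obtain for skew shapes as well.

Lorentzian polynomials were introduced by Br\"and\'en and Huh \cite{BH}.
Huh, Matherne, M\'esz\'aros, and St.~Dizier \cite{HMMS} showed that normalized Schur polynomials are Lorentzian by expressing Kostka numbers as intersection numbers of nef divisors.
The skew case was recently proved by Zhang \cite{Zhang} and by Nguyen-Dang \cite{ND}, the latter by means of Richardson varieties.
For two alphabets, Hiep and Nguyen-Dang \cite{HN} determined the Newton polytope, proved the Lorentzian property in the rectangular-hook case, and conjectured it in general.
All of these results concern coefficients of monomials.
The coefficients in the fundamental quasisymmetric basis, which count tableaux by descent set, are alternating sums of Kostka numbers, and we know of no earlier Lorentzian property for them.
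The nearest results we know are the quadratic inequalities for descent sets of permutations due to Ehrenborg, Levin, and Readdy \cite{ELR}.

Our coordinates come from Luoto \cite{Luoto}.
His basis of the quasisymmetric functions is assembled from blocks labeled in alternating fashion. It is unitriangular with respect to the fundamental basis when the latter is indexed by the lengths of alternately increasing and decreasing runs.
(Run lengths of permutations are classical, see for example \cite{EM}, and Luoto's basis is related to functions of two alphabets in \cite{AFNT}.)
We adopt this indexing. We build a variety one block at a time, with one block for each run.
The alternation between increasing and decreasing blocks becomes an alternation between a vector space and its dual, and each block contributes one nef divisor.
The first block is handled much as in \cite{HMMS} and \cite{ND}.
The difficulty lies in the later blocks, where the relevant bundle maps are not surjective and extra irreducible components must be excluded.

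\bigskip
The paper falls into two parts.
The first (Sections \ref{sec:prelims}--\ref{sec:kernels}) contains the main theorem.
Section \ref{sec:prelims} fixes notation and lists the results that we quote.
Section \ref{sec:run} defines the run polynomials and states the theorem.
Section \ref{sec:kernels} develops the geometric construction and gives the proof.

The second part (Sections \ref{sec:super}--\ref{sec:obs}) draws consequences.
Section \ref{sec:super} proves the conjecture of \cite{HN}.
Section \ref{sec:descents} treats descent sets and descent polynomials.
Section \ref{sec:obs} shows by examples that neither the coordinates nor the class of posets can be changed freely.

\section{Preliminaries}\label{sec:prelims}

We write $\bN=\{0,1,2,\ldots\}$. For $p\in\bN^M$ we put $|p|=\sum p_i$, $p!=\prod p_i!$, and $z^p=\prod z_i^{p_i}$. The $i$-th unit vector is $\eps_i$.

\subsection{Descent words and ribbons}

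For symmetric functions we follow \cite[Chapter 7]{EC2}.
Let $A=\lambda/\mu$ be a skew shape with $n\geq1$ cells, and let $T$ be a standard tableau of shape $A$.
The \emph{descent word} of $T$ is the word of length $n-1$ whose $i$-th letter is $\sd$ if $i+1$ lies in a lower row than $i$, and $\sa$ otherwise.
The number of letters $\sd$ is $\des(T)$.
Let $\beta_A(w)$ be the number of standard tableaux of shape $A$ with descent word $w$.
These numbers are the coefficients of $s_A$ in the fundamental basis.

To a word $w$ of length $n-1$ corresponds a ribbon Schur function $r_w$ of degree $n$. The row lengths of the ribbon form the composition whose partial sums are the positions of the letters $\sd$.
Thus $r_{\sa^{n-1}}=h_n$ and $r_{\sd^{n-1}}=e_n$.
We use the following standard identities \cite{Gessel}, \cite{EC2}:
\begin{gather}
\beta_A(w)=\langle s_A,r_w\rangle, \label{eqn:gessel}\\
r_u\,r_v=r_{u\sa v}+r_{u\sd v}, \label{eqn:product}\\
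r_{w^{\mathrm{rev}}}=r_w,\qquad \omega r_w=r_{\overline w}. \label{eqn:symmetry}
\end{gather}
Here $w^{\mathrm{rev}}$ is $w$ read backward, and $\overline w$ is obtained by exchanging $\sa$ and $\sd$.

\subsection{Run compositions}

Following \cite[Section 3]{Luoto}, we define the \emph{run composition} $\rho(w)$ to be the list of lengths of the maximal constant blocks of the word $\sa w$.
For example, $\rho(\sa\sd\sd\sa)=(2,2,1)$ and $\rho(\sd\sa\sa)=(1,1,2)$.
This is a bijection from words of length $n-1$ to compositions of $n$.
If $\rho=\rho(w)$, we write $R_\rho=r_w$ and $b_A(\rho)=\beta_A(w)$.

It is convenient to let the last part of $\rho$ be zero. Such a part is simply dropped, and $R_{(0)}=1$.
In particular $R_{(k)}=h_k$ for all $k\geq0$.

\subsection{Lorentzian polynomials}

A set $J\subset\bN^M$ is \emph{M-convex} if, whenever $p,q\in J$ and $p_i>q_i$, there is an index $j$ with $p_j<q_j$ and $p-\eps_i+\eps_j\in J$.
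Consider a homogeneous polynomial $P=\sum c_p\,z^p/p!$ of degree $D$ with nonnegative coefficients.
It is \emph{Lorentzian} if its support is M-convex and every quadratic form obtained from it by taking $D-2$ partial derivatives has at most one positive eigenvalue \cite[Theorem 2.25]{BH}.
The zero polynomial is included.

Partial derivatives of Lorentzian polynomials are Lorentzian.
The $2\times2$ principal minors of the quadratic forms give
\begin{equation}\label{eqn:logconcave}
c_p^2\geq c_{p+\eps_i-\eps_j}\,c_{p-\eps_i+\eps_j}.
\end{equation}
When $M=2$, it follows that the sequence of the $c_p$ is log-concave with no internal zeros.
The \emph{normalization} of a polynomial $\sum c_pz^p$ is $\sum c_p\,z^p/p!$.

\subsection{Varieties and Chern classes}

All fields have characteristic zero.
A \emph{variety} over a field $K$ is a reduced and irreducible projective $K$-scheme. It need not remain irreducible over the algebraic closure $\overline K$.
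Chow groups have rational coefficients, and $\bP(U)$ is the space of lines in $U$.

Let $Y$ be a variety of dimension $D$, and let $\xi_1,\ldots,\xi_M$ be the first Chern classes of globally generated line bundles on $Y$. Their \emph{volume polynomial} is
\[ \sum_{|p|=D}\Big(\int_Y\xi^p\Big)\frac{z^p}{p!}. \]

\begin{lemma}\label{lem:volume}
Every volume polynomial is Lorentzian.
\end{lemma}
\begin{proof}
Globally generated line bundles are nef, so for algebraically closed $K$ this is \cite[Theorem 4.6]{BH}.
In general, the Galois group permutes the components of $Y_{\overline K}$ transitively.
The line bundles are defined over $K$, so all components have the same volume polynomial.
That of $Y$ is a positive multiple of it.
\end{proof}

We also need the following fact \cite[Proposition 14.1]{Fulton}.
Let $Z$ be the zero set of a section of a vector bundle $E$ of rank $b$ on a variety $Y$.
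Then every component of $Z$ has dimension at least $\dim Y-b$.
If $Z$ is irreducible of exactly this dimension, then $c_b(E)\cap[Y]$ is a positive multiple of $[Z]$.
If $Z$ is empty, then $c_b(E)\cap[Y]=0$.

Suppose that $V$ is a vector space and $S\subset V\otimes\cO_X$ is a subbundle with quotient $Q$.
For a symmetric function $g$, let $g(S)$ be its image under the ring homomorphism $h_i\mapsto c_i(Q)$.
Since $c(S)c(Q)=1$, we have $e_i(S)=c_i(S^*)$.
The annihilator $S^\perp\subset V^*\otimes\cO_X$ has quotient $S^*$, so
\begin{equation}\label{eqn:dual}
g(S^\perp)=(\omega g)(S).
\end{equation}

Given $A=\lambda/\mu$, choose a complex Grassmannian whose tautological bundles satisfy $\rk S\geq\max(2,\ell(\lambda))$ and $\rk Q\geq\max(2,\lambda_1)$.
It contains a \emph{Richardson variety} $X_A$, which is irreducible of dimension $n=|A|$. Its class is the product of the Schubert classes of $\mu$ and of the complement of $\lambda$ \cite[Section 1.3]{Brion}.
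Hence for every symmetric function $g$ of degree $n$,
\begin{equation}\label{eqn:richardson}
\int_{X_A}g(S)=\langle s_\lambda,s_\mu g\rangle=\langle s_A,g\rangle .
\end{equation}

\section{The run polynomials}\label{sec:run}

This section defines the polynomials that we study and states the main theorem.
For $p\in\bN^m$ put
\[ \hat p=(p_1+1,\ldots,p_{m-1}+1,p_m). \]
Then $R_{\hat p}$ has degree $|p|+m-1$.

\begin{definition}\label{def:run}
A \emph{pattern} is a list $\tau=((m_1,\delta_1),\ldots,(m_t,\delta_t))$ with $m_j\geq1$ and $\delta_j\in\{0,1\}$.
Let $M=m_1+\cdots+m_t$.
For $p=(p^1,\ldots,p^t)\in\bN^M$, where $p^j\in\bN^{m_j}$, let
\[ R^\tau_p=\prod_{j=1}^t\omega^{\delta_j}R_{\widehat{p^j}}. \]
The \emph{run polynomial} of a skew shape $A$ with $n$ cells is
\[ P_{A,\tau}(z)=\sum_{|p|=n-M+t}\langle s_A,R^\tau_p\rangle\,\frac{z^p}{p!}. \]
\end{definition}

By \eqref{eqn:gessel} and \eqref{eqn:product}, the coefficient $\langle s_A,R^\tau_p\rangle$ counts standard tableaux whose entries are cut into $t$ consecutive segments.
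The descent word is prescribed inside each segment and is free at the junctions.
The $j$-th segment starts with an increasing run if $\delta_j=0$ and with a decreasing run if $\delta_j=1$.

\begin{example}
Let $A$ consist of four cells, no two in the same row or column, so that tableaux are permutations of four letters. Let $\tau=((3,0))$.
The exponent $p$ corresponds to the word $\sa^{p_1}\sd^{p_2+1}\sa^{p_3}$, and
\[ P_{A,\tau}=\tfrac32z_1^2+\tfrac12z_2^2+\tfrac32z_3^2+3z_1z_2+5z_1z_3+3z_2z_3. \]
The Hessian has eigenvalues $10$, $-1$, and $-2$.
\end{example}

\begin{theorem}\label{thm:main}
For every skew shape $A$ and every pattern $\tau$, the run polynomial $P_{A,\tau}$ is either zero or a positive multiple of a volume polynomial.
In particular, it is Lorentzian.
\end{theorem}

The proof is given at the end of Section \ref{sec:kernels}.
Its combinatorial ingredient is the following rule for appending one run.

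\begin{lemma}\label{lem:recursion}
Let $m\geq2$, $\rho_1,\ldots,\rho_{m-1}\geq1$, and $\rho_m\geq0$.
Let $g$ stand for $e$ if $m$ is even and for $h$ if $m$ is odd. Then
\[ R_{(\rho_1,\ldots,\rho_m)}=\sum_{i=0}^{\rho_m}(-1)^i\,R_{(\rho_1,\ldots,\rho_{m-2},\,\rho_{m-1}+i)}\;g_{\rho_m-i}. \]
\end{lemma}
\begin{proof}
Suppose that $m$ is even, and let $u$ be the word with run composition $(\rho_1,\ldots,\rho_{m-1})$.
The last block of $\sa u$ consists of letters $\sa$, so $u\sa^i$ has run composition $(\rho_1,\ldots,\rho_{m-1}+i)$.
Put $T_i=r_{u\sa^i\sd^{\rho_m-i}}$.
By \eqref{eqn:product}, the product $r_{u\sa^i}\,e_{\rho_m-i}$ equals $T_i+T_{i+1}$ when $i<\rho_m$. It equals $T_{\rho_m}$ when $i=\rho_m$.
The alternating sum therefore telescopes to $T_0$, which is the left side.
For odd $m$, exchange the roles of $\sa$ and $\sd$.
\end{proof}

\section{Facts regarding kernels of bundle maps}\label{sec:kernels}

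We now construct the variety of Theorem \ref{thm:main}.
At each step we choose a line in the kernel of a bundle map, as in the usual resolution of a degeneracy locus.
Lemma \ref{lem:step} describes one step, and Proposition \ref{prop:chain} treats a whole segment.

\subsection{Tame maps}

\begin{definition}
Let $X$ be a variety of dimension $d$, let $U$ be a vector space, and let $\phi:U\otimes\cO_X\to B$ be a map to a vector bundle.
Let $\Omega_k\subset X$ be the locus where the cokernel of $\phi$ has dimension exactly $k$.
We call $\phi$ \emph{tame} if, for every $k\geq1$, the locus $\Omega_k$ is empty or
\begin{equation}\label{eqn:tame}
\dim\Omega_k\leq d-k-\tfrac12k^2 .
\end{equation}
\end{definition}

A surjective map is tame. If $\phi$ is tame, then $\Omega_0$ is dense and open, and \eqref{eqn:tame} holds for $k=0$ also.

\begin{lemma}\label{lem:step}
Let $X$ be a variety of dimension $d$ over $K$, and let $\phi:U\otimes\cO_X\to B$ be tame, where $b=\rk B\geq1$ and $\dim U\geq b+1$.
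Fix $a\in\{0,1\}$.
Let $G$ be the Grassmannian of subspaces of $U$ of dimension $b+1-a$. Let $K'$ be its function field, and let $F\subset U_{K'}$ be the subspace given by its generic point.
Define
\[ X'=\{(x,\ell)\in X_{K'}\times\bP(F):\phi_x(\ell)=0\}, \]
with the reduced structure. Let $\pi:X'\to X_{K'}$ be the projection, and let $\xi=c_1(\ell^*)$.
\begin{enumerate}
\item[(i)] $X'$ is empty or is a variety of dimension $d-a$ over $K'$.
\item[(ii)] There is a constant $\kappa>0$ such that, for all $p\geq0$,
\[ \kappa\,\pi_*\big(\xi^p\cap[X']\big)=c_{p+a}(B)\cap[X_{K'}]. \]
\item[(iii)] Suppose that $a=1$ and $j\geq0$. The locus in $X'$ where $\dim(F\cap\ker\phi_x)=j+1$ is empty or has dimension at most $(d-1)-j-\frac12j^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
The extension $K'/K$ is purely transcendental, so $X_{K'}$ is a variety. Write $u=\dim U$.

(i) Let $Z\subset X\times\bP(U)$ be the set of pairs $(x,\ell)$ with $\phi_x(\ell)=0$.
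It is the zero set of a section of $B\otimes\ell^*$, so each of its components has dimension at least $d+u-b-1$.
Over $\Omega_k$ it is a projective bundle with fibers of dimension $u-b+k-1$.
The part over $\Omega_0$ is thus irreducible of dimension $d+u-b-1$.
For $k\geq1$, inequality \eqref{eqn:tame} shows that the part over $\Omega_k$ has dimension at most $d+u-b-1-\frac12k^2$. This is too small for it to contain a dense subset of a component.
Hence $Z$ is irreducible of dimension $d+u-b-1$.

Now let
\[ \cX=\{(x,\ell,F_0)\in Z\times G:\ell\subset F_0\}. \]
This is a Grassmann bundle over $Z$ whose fibers have codimension $u-(b+1-a)$ in $G$.
So $\cX$ is irreducible of dimension $d-a+\dim G$.
The fiber of $\cX\to G$ over the generic point is $X'$, and (i) follows.

(ii) The variety $X_{K'}\times\bP(F)$ has dimension $d+b-a$, and $X'$ is the zero set on it of a section of $B\otimes\ell^*$.
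By (i), there is a constant $\kappa>0$ with
\[ \kappa[X']=c_b(B\otimes\ell^*)\cap[X_{K'}\times\bP(F)]
=\sum_{i=0}^bc_i(B)\,\xi^{b-i}\cap[X_{K'}\times\bP(F)]. \]
Multiply by $\xi^p$ and push forward to $X_{K'}$.
Since $\dim\bP(F)=b-a$, only a term with $b-i+p=b-a$ can survive. This is the term $i=p+a$.

(iii) Now $G$ parametrizes subspaces of dimension $b$.
For $x\in\Omega_k$, the space $U/\ker\phi_x$ has dimension $b-k$.
If the map $F_0\to U/\ker\phi_x$ has a kernel of dimension $j+1$, then its cokernel has dimension $j+1-k$.
The subspaces $F_0$ with this property form a subset of $G$ that is empty or has codimension $(j+1)(j+1-k)$.
For each of them, $\ell$ ranges over a projective space of dimension $j$.
We count dimensions in $\cX$ and pass to the generic fiber.
The part of our locus lying over $\Omega_k$ then has dimension at most
\[ \big(d-k-\tfrac12k^2\big)-(j+1)(j+1-k)+j
=(d-1)-j-\tfrac12j^2-\tfrac12(j-k)^2 . \]
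As this holds for every $k\geq0$, we obtain (iii).
\end{proof}

\begin{note}
For part (i) alone, any bound $\dim\Omega_k<d-k$ would do.
The quadratic term in \eqref{eqn:tame} is what allows the same bound to reappear in (iii), so that the lemma can be applied any number of times.
\end{note}

\subsection{Alternating between a space and its dual}

From here on we omit pullbacks and extensions of scalars from the notation.
An extension of scalars commutes with push-forward and with Chern classes, and it preserves intersection numbers.

\begin{proposition}\label{prop:chain}
Let $X$ be a variety, let $S\subset V\otimes\cO_X$ be a subbundle with $\rk S\geq2$ and $\rk Q\geq2$, and let $m\geq1$.
After a purely transcendental extension of the ground field, there is a morphism $\pi:Y\to X$, where $Y$ is empty or is a variety of dimension $\dim X-m+1$, with the following property.
There are first Chern classes $\xi_1,\ldots,\xi_m$ of globally generated line bundles on $Y$, and a constant $\kappa>0$, such that
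\[ \kappa\,\pi_*\big(\xi^p\cap[Y]\big)=R_{\hat p}(S)\cap[X]\qquad\text{for all }p\in\bN^m. \]
\end{proposition}
\begin{proof}
Put $(V_i,S_i)=(V,S)$ for odd $i$ and $(V_i,S_i)=(V^*,S^\perp)$ for even $i$.
Thus $V_{i+1}=V_i^*$ and $S_{i+1}=S_i^\perp$.
Put $a_i=1$ for $i<m$, and $a_m=0$.

Starting from $X_0=X$, we construct $X_i$ by applying Lemma \ref{lem:step}, with $a=a_i$, to a tame map $\phi_i:U_i\otimes\cO\to B_i$ on $X_{i-1}$.
These data will satisfy
\begin{equation}\label{eqn:data}
U_i\subset V_i,\qquad \ker\phi_i=U_i\cap S_i\ \text{ at every point},\qquad \rk B_i\leq\rk(V_i/S_i).
\end{equation}
The lemma supplies a subspace $F_i\subset U_i$ and a tautological line bundle $\ell_i$ on $X_i$.
By \eqref{eqn:data}, $\ell_i$ is a subbundle of both $F_i\otimes\cO$ and $S_i$.
Its dual is globally generated, and we put $\xi_i=c_1(\ell_i^*)$.
If some $X_i$ is empty, we take the later ones to be empty too. The formulas below then remain valid with $[\emptyset]=0$.

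For $i=1$, let $\phi_1$ be the surjection $V\otimes\cO\to Q$. It satisfies \eqref{eqn:data} and the hypotheses of the lemma.

Suppose that $X_i$ has been constructed, where $i<m$. Define
\[ U_{i+1}=F_i^\perp\subset V_{i+1},\qquad B_{i+1}=(S_i/\ell_i)^*, \]
and let $\phi_{i+1}$ restrict linear forms to $S_i$.
This is well defined, because a form that vanishes on $F_i$ vanishes on $\ell_i$.
The kernel is $U_{i+1}\cap S_i^\perp$, and $\rk B_{i+1}=\rk S_i-1=\rk(V_{i+1}/S_{i+1})-1$.
So \eqref{eqn:data} holds, and $\rk B_{i+1}\geq1$.
Since $a_i=1$, we have $\dim F_i=\rk B_i$, and therefore
\[ \dim U_{i+1}=\dim V-\rk B_i\geq\rk S_i=\rk B_{i+1}+1. \]
At each point, the dual of the cokernel of $\phi_{i+1}$ is the kernel of $S_i/\ell_i\to V_i/F_i$. This kernel is
\[ (F_i\cap S_i)/\ell_i=(F_i\cap\ker\phi_i)/\ell_i . \]
Hence $\phi_{i+1}$ is tame by Lemma \ref{lem:step}(iii), and the construction continues.
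We take $Y=X_m$. Its dimension is given by Lemma \ref{lem:step}(i).

It remains to compute the push-forward.
We claim that for each $i\leq m$ there is a constant $\kappa_i>0$ with the following property. Whenever $\rho_j\geq a_j$ for all $j\leq i$, the push-forward to $X$ of
\begin{equation}\label{eqn:monomial}
\kappa_i\;\xi_1^{\rho_1-a_1}\cdots\xi_i^{\rho_i-a_i}\cap[X_i]
\end{equation}
is $R_{(\rho_1,\ldots,\rho_i)}(S)\cap[X]$.

For $i=1$ this is Lemma \ref{lem:step}(ii), since $c_{\rho_1}(Q)=h_{\rho_1}(S)$.
For $i\geq2$, the exact sequence $0\to B_i\to S_{i-1}^*\to\ell_{i-1}^*\to0$ gives $c(B_i)=c(S_{i-1}^*)/(1+\xi_{i-1})$. Thus
\[ c_{\rho_i}(B_i)=\sum_{k=0}^{\rho_i}(-1)^k\,\xi_{i-1}^k\;g_{\rho_i-k}(S), \]
where $g=e$ for even $i$ and $g=h$ for odd $i$.
By Lemma \ref{lem:step}(ii) and the projection formula, the push-forward of \eqref{eqn:monomial} to $X_{i-1}$ is a positive multiple, independent of $\rho$, of
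\[ \sum_{k=0}^{\rho_i}(-1)^k\,g_{\rho_i-k}(S)\;\xi_1^{\rho_1-1}\cdots\xi_{i-2}^{\rho_{i-2}-1}\,\xi_{i-1}^{\rho_{i-1}+k-1}\cap[X_{i-1}]. \]
The claim for $i-1$ and Lemma \ref{lem:recursion} now give the claim for $i$.
The proposition is the case $i=m$, with $\rho=\hat p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Start with the Richardson variety $X_A$, and apply Proposition \ref{prop:chain} $t$ times, each time to the variety produced by the previous application.
At the $j$-th stage take $m=m_j$. Use the subbundle $S$ if $\delta_j=0$, and use $S^\perp$ if $\delta_j=1$.
If some stage produces the empty set, then the projection formula and \eqref{eqn:richardson} show that $P_{A,\tau}=0$.

Otherwise we obtain a variety $Y$ of dimension $D=n-M+t$, with $M$ globally generated line bundles.
By the projection formula, \eqref{eqn:dual}, and \eqref{eqn:richardson}, there is a constant $\kappa>0$ such that
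\[ \kappa\int_Y\xi^p=\int_{X_A}R^\tau_p(S)=\langle s_A,R^\tau_p\rangle\qquad\text{whenever }|p|=D. \]
So $P_{A,\tau}$ is $\kappa$ times a volume polynomial. It is Lorentzian by Lemma \ref{lem:volume}.
\end{proof}

\section{Supersymmetric Schur polynomials}\label{sec:super}

This section begins the applications.
For alphabets $x=(x_1,\ldots,x_k)$ and $y=(y_1,\ldots,y_l)$, the \emph{supersymmetric} (or \emph{hook}) Schur polynomial of $A=\lambda/\mu$ is
\[ s_A(x|y)=\sum_{\mu\subseteq\nu\subseteq\lambda}s_{\nu/\mu}(x)\,s_{\lambda'/\nu'}(y). \]
For $\mu=\emptyset$, the nonzero ones are the characters of the irreducible summands of the tensor powers of the standard representation of the Lie superalgebra $\mathfrak{gl}(k|l)$ \cite{BR}.
In our notation, the question raised by Hiep and Nguyen-Dang reads as follows.
\begin{quote}
\textbf{Conjecture \cite{HN}.}
For every partition $\lambda$ and all $k$ and $l$, the normalization of $s_\lambda(x|y)$ is Lorentzian.
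\end{quote}

\begin{corollary}\label{cor:super}
For every skew shape $A$ and all $k$ and $l$, the normalization of $s_A(x|y)$ is Lorentzian.
In particular, the conjecture is true.
\end{corollary}
\begin{proof}
For $p\in\bN^k$ and $q\in\bN^l$, write $h_p=\prod h_{p_i}$ and $e_q=\prod e_{q_j}$.
The coefficient of $x^py^q$ in $s_A(x|y)$ is
\[ \sum_\nu\langle s_{\nu/\mu},h_p\rangle\,\langle s_{\lambda/\nu},e_q\rangle=\langle s_A,h_pe_q\rangle . \]
Let $\tau$ consist of $k$ copies of $(1,0)$ followed by $l$ copies of $(1,1)$.
Then $R^\tau_{(p,q)}=h_pe_q$, so the normalization of $s_A(x|y)$ is $P_{A,\tau}$.
\end{proof}

By \eqref{eqn:logconcave}, the weight multiplicities of these representations are log-concave in the direction of every root, even or odd.
The case $l=0$ of the corollary is the theorem of \cite{HMMS}, \cite{Zhang}, and \cite{ND}.

The corollary uses only segments with a single run, for which every bundle map in the construction is surjective.
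The results of the next section need the full strength of Lemma \ref{lem:step}.

\section{Descent sets and descent polynomials}\label{sec:descents}

\subsection{A fixed number of runs}

\begin{corollary}\label{cor:runs}
Let $A$ be a skew shape with $n$ cells, and let $1\leq m\leq n$. Then
\[ \sum_{\rho}b_A(\rho)\prod_{i=1}^m\frac{z_i^{\rho_i-1}}{(\rho_i-1)!} \]
is Lorentzian, where $\rho$ ranges over the compositions of $n$ with $m$ parts.
In particular, if $i\neq j$ and $\rho_i,\rho_j\geq2$, then
\begin{equation}\label{eqn:runs}
b_A(\rho)^2\geq b_A(\rho+\eps_i-\eps_j)\;b_A(\rho-\eps_i+\eps_j).
\end{equation}
\end{corollary}
\begin{proof}
By \eqref{eqn:gessel}, the polynomial is $\partial P_{A,\tau}/\partial z_m$ for $\tau=((m,0))$.
The inequality is \eqref{eqn:logconcave}.
\end{proof}

The two runs in \eqref{eqn:runs} need not be adjacent, and they need not be of the same kind.
If no two cells of $A$ share a row or column, then $b_A(\rho)$ counts permutations with a given descent set.
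If $A$ is a ribbon, it counts permutations with a given descent set whose inverse also has a given descent set \cite{Gessel}.

\subsection{A fixed number of valleys}

A \emph{valley} of a tableau is an occurrence of the factor $\sd\sa$ in its descent word.
Let $W_A(k,j)$ be the number of standard tableaux of shape $A$ with $k$ valleys and $j$ descents.

\begin{corollary}\label{cor:valleys}
For every skew shape $A$ and every $k\geq0$, the sequence $(W_A(k,j))_{j\geq0}$ is log-concave with no internal zeros.
\end{corollary}
\begin{proof}
Put $m=2k+2$. Each word with exactly $k$ valleys can be written uniquely as
\[ \sa^{p_1}\,\sd^{p_2+1}\sa^{p_3+1}\cdots\sd^{p_{2k}+1}\sa^{p_{2k+1}+1}\,\sd^{p_m},\qquad p\in\bN^m. \]
Its ribbon Schur function is $R_{\hat p}$, and it has $k+p_2+p_4+\cdots+p_m$ descents.
We may assume that $P_{A,\tau}\neq0$ for $\tau=((m,0))$.
Let $Y$ be the variety of dimension $D=n-2k-1$ given by Theorem \ref{thm:main}, with line bundles $L_1,\ldots,L_m$.

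Let $E$ be the direct sum of the $L_i^*$ with $i$ odd, and $E'$ the direct sum of those with $i$ even. Both have rank $k+1$.
On the variety $Y'=\bP(E)\times_Y\bP(E')$, the two bundles $\cO(1)$ are globally generated. Let $\zeta$ and $\zeta'$ be their first Chern classes.
The push-forward of $\zeta^{k+i}$ from $\bP(E)$ is the part of degree $i$ of $1/c(E)$, namely $h_i(\xi_1,\xi_3,\ldots)$. The same holds for $E'$.
So for $i+j=D$,
\[ \int_{Y'}\zeta^{k+i}\zeta'^{\,k+j}=\int_Yh_i(\xi_1,\xi_3,\ldots)\,h_j(\xi_2,\xi_4,\ldots)=\kappa^{-1}\,W_A(k,k+j), \]
where $\kappa$ is the constant in the proof of Theorem \ref{thm:main}.
The numbers on the left are consecutive intersection numbers in a volume polynomial in two variables.
Lemma \ref{lem:volume} completes the proof.
\end{proof}

The \emph{descent polynomial} $\sum_Tt^{\des(T)}$ of $A$ is the $W$-polynomial of the poset of cells with its column-strict labeling.
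Unimodality of $W$-polynomials is the weakest form of the Neggers--Stanley conjecture.
It was proved by Brenti \cite{Brenti} for straight shapes and by Br\"and\'en \cite{Branden} for sign-graded posets.
The next result gives a further class, which includes, for example, $(4,3,2,1)/(1)$. That shape is neither straight nor sign-graded.

\begin{corollary}\label{cor:unimodal}
If $\omega s_A=s_A$, and in particular if $A$ is self-conjugate, then the descent polynomial of $A$ is symmetric and unimodal.
\end{corollary}
\begin{proof}
By \eqref{eqn:gessel} and \eqref{eqn:symmetry}, we have $\beta_A(w)=\beta_A(\overline{w}^{\,\mathrm{rev}})$.
The involution $w\mapsto\overline{w}^{\,\mathrm{rev}}$ preserves the number of valleys, and it turns $j$ descents into $n-1-j$.
Hence each sequence $(W_A(k,j))_j$ is symmetric about $(n-1)/2$.
Each is unimodal by Corollary \ref{cor:valleys}.
A sum of nonnegative, symmetric, unimodal sequences with a common center is again symmetric and unimodal.
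\end{proof}

For other skew shapes, the sequences $(W_A(k,j))_j$ need not have a common center. We do not obtain unimodality of the full descent polynomial in that case.

\section{Additional observations}\label{sec:obs}

\subsection{Descent compositions}

The fundamental basis is usually indexed by descent compositions, and one might expect Corollary \ref{cor:runs} to hold for descent compositions with a fixed number of parts.
It does not, because the support need not be M-convex.

The tableaux of shape $(3,2,2)$ with rows $125/36/47$ and $136/24/57$ have descent compositions
\[ \alpha=(2,1,2,1,1)\qquad\text{and}\qquad\alpha'=(1,2,1,2,1). \]
Here $\alpha_3>\alpha'_3$, so M-convexity would require $(2,2,1,1,1)$ or $(2,1,1,2,1)$ to occur.
Each of these has three consecutive descents, which is impossible in a shape with three rows.
Thus Luoto's coordinates are essential to the theorem.

\subsection{Other labeled posets}

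Corollary \ref{cor:runs} does not extend to the linear extensions of arbitrary labeled posets.
The naturally labeled ordinal sum of two antichains of size two has the linear extensions $1234$, $2134$, $1243$, and $2143$.
The run compositions $(1,1,2)$ and $(3,1)$ and $(4)$ each occur once, and so does $(1,1,1,1)$.
For the pattern $((3,0))$, the analogue of the run polynomial is $\frac12(z_1^2+z_3^2)$, which is not Lorentzian. So Theorem \ref{thm:main} fails for this poset.
Adding a new maximum element gives the run compositions $(1,1,3)$ and $(3,1,1)$ but not $(2,1,2)$, which violates \eqref{eqn:runs}.

\subsection{Other subvarieties of the Grassmannian}

The proof of Theorem \ref{thm:main} uses nothing about $X_A$ except its irreducibility and \eqref{eqn:richardson}.
Let $X$ be any irreducible subvariety of a Grassmannian with $\rk S,\rk Q\geq2$. Let $f_X$ be the symmetric function of degree $\dim X$ defined by $\langle f_X,g\rangle=\int_Xg(S)$.
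Then Theorem \ref{thm:main} and Corollaries \ref{cor:runs} and \ref{cor:valleys} hold with $f_X$ in place of $s_A$.
This applies, for instance, to the closure of the torus orbit of a point that realizes a matroid.

\end{document}
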